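# A Residual-Based Convergence Proof for ADMM-Tracking Gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that ADMM-Tracking Gradient converges linearly when the global cost is strongly convex. We follow the increment of the ADMM variables instead of their distance from an equilibrium. This residual bounds the tracking error and contracts, so the theorem reduces to three scalar inequalities. Over ideal networks, the argument covers all parameters of the original theorem and removes its step-size bound. We then turn to asynchronous and lossy networks, where a four-agent example shows that the original statement is false for large ADMM penalties. We prove that statement for every graph, loss window, and ADMM tuning for which it is true, and we show that small penalties always qualify. The same proof gives robustness to additive errors.

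## I. Introduction

Networked devices are often asked to agree on a minimizer of a sum of private costs. Gradient tracking methods do this by pairing a gradient step with a dynamic consensus protocol [2]. ADMM-Tracking Gradient, due to Carnevale, Bastianello, Notarstefano, and Carli [1], uses the consensus version [3] of the distributed Alternating Direction Method of Multipliers (ADMM) of [4]. The main result of [1] is linear convergence. It is stated for ideal networks in [1, Th. III.1] and extended to asynchronous, lossy ones in [1, Th. V.3].

Existing analyses are built around the equilibria of the ADMM variables, which form an affine set that moves with the agents' estimates. The proof in [1] splits off a kernel, uses spectral results from [3], [4], and inverts the remaining block to obtain an equilibrium map. It then constructs two Lyapunov functions and applies a singular perturbation theorem. Related treatments appear in [5], [6]. The lightest general tool we know is the recent [7, Th. 1], which compares distances directly. To apply it here, one must still construct the equilibrium set, prove that it varies Lipschitz continuously, establish contraction toward it, and identify a contractive reduced operator.

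Our argument never constructs that set. It uses the ADMM *residual* as the fast state, and two short computations give all that is needed about it. The contributions are as follows.

1. We prove [1, Th. III.1] in full, for arbitrary step-sizes, without invoking any external convergence result. The whole proof is in Section IV.
2. We show that [1, Th. V.3] is false as stated. We prove it under a condition on the consensus step that is necessary as well as sufficient, and we verify this condition for small penalties.

Several ingredients are known. The three-inequality scheme follows Qu and Li [2], and tracking the single signal $x_i-\delta\nabla f_i(x_i)$ appears in [8]. Nonexpansiveness of the ADMM map underlies [4]. Monotonicity of the residual of an averaged map is classical [9], and residual error bounds for ADMM are used in [10]. The weighted norm and monotonicity estimate of Section VI-A come from [1, Lemma VI.2], and the comparison over time windows is standard averaging. Our counterexample exploits stale information, in the spirit of Chazan and Miranker [11].

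Section II fixes the setting. Section III states the main theorem, and Section IV proves it. Sections V and VI do the same for imperfect networks.

*Notation.* Norms are Euclidean unless otherwise specified. We write $\mathbf 1:=1_N\otimes I_n$, and $\bar v$ for the mean of the blocks of $v=\mathrm{col}(v_1,\dots,v_N)$. When the iteration index is omitted, a superscript $+$ marks the next iterate.

## II. Problem Description and Preliminaries

A group of $N$ agents seeks to minimize $f:=\sum_{i=1}^N f_i$ over $\mathbb R^n$, communicating over an undirected graph $\mathcal G$. Agent $i$ has neighbor set $\mathcal N_i$ and degree $d_i$. The set $\mathcal E$ of *ordered* pairs of neighbors has $\mathbf d:=\sum_i d_i$ elements. The hypotheses are those of [1].

**Assumption II.1** [Graph]. $\mathcal G$ is connected.

**Assumption II.2** [Objective functions]. Each $\nabla f_i$ is $L$-Lipschitz, and $f$ is $\mu$-strongly convex.

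The individual $f_i$ need not be convex. Let $x^\star$ be the minimizer of $f$, and let $m:=\mu/N$. For $x\in\mathbb R^{Nn}$, define

$$
X:=\sqrt N\|\bar x-x^\star\|,\quad Y:=\|x-\mathbf 1\bar x\|,\quad
g:=\frac1N\sum_i\nabla f_i(x_i),\quad g_0:=\frac1N\nabla f(\bar x).
$$

Assumption II.2 and the Cauchy–Schwarz inequality give

$$
N(\bar x-x^\star)^\top g_0\ge mX^2,\qquad
\sqrt N\|g_0\|\le LX,\qquad
\sqrt N\|g-g_0\|\le LY. \tag{1}
$$

## III. ADMM-Tracking Gradient

Agent $i$ stores $x_i\in\mathbb R^n$, together with $z_{ij}\in\mathbb R^{2n}$ for each $j\in\mathcal N_i$. The method [1, Alg. 1] reads

$$
\begin{aligned}
\begin{bmatrix}y_i\\ s_i\end{bmatrix}
&=\frac1{1+\rho d_i}\Bigg(\begin{bmatrix}x_i\\ \nabla f_i(x_i)\end{bmatrix}+\sum_{j\in\mathcal N_i}z_{ij}\Bigg),\\
x_i^+&=x_i+\gamma\,(y_i-x_i-\delta s_i),\\
z_{ij}^+&=z_{ij}+\alpha\Bigg(2\rho\begin{bmatrix}y_j\\ s_j\end{bmatrix}-z_{ij}-z_{ji}\Bigg).
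\end{aligned}\tag{2}
$$

**Theorem III.1.** *Let Assumptions II.1 and II.2 hold, and fix any $\alpha\in(0,1)$, $\rho>0$, and $\bar\delta>0$. There is $\bar\gamma>0$ such that, for all $\gamma\in(0,\bar\gamma)$ and $\delta\in(0,\bar\delta]$, every trajectory of (2) satisfies*

$$
\|x_i^t-x^\star\|\le c_1\exp(-c_2t)\qquad\text{for all } i \text{ and } t,
$$

*where $c_1,c_2>0$ and $c_2$ is independent of the initial condition.*

The choice $\bar\delta=2\mu/(NL^2)$ gives [1, Th. III.1]. As in the proof given there, $\bar\gamma$ is chosen after the ADMM parameters. Remark IV.3 shows that this order is unavoidable.

## IV. ADMM-Tracking Gradient: Stability Analysis

We first introduce the residual, then establish its two properties, and finally prove Theorem III.1.

### A. ADMM-Tracking Gradient in Residual Form

Only the combination $y_i-\delta s_i$ affects the estimates. We therefore set

$$
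u_i:=x_i-\delta\nabla f_i(x_i),\quad w_i:=y_i-\delta s_i,\quad
\zeta_{ij}:=\frac{1}{2\rho}\begin{bmatrix}I&-\delta I\end{bmatrix}z_{ij},\quad
\kappa_i:=\frac{2\rho}{1+\rho d_i}.
$$

The first line of (2) gives $w$, and we define the *residual* $r$ alongside it:

$$
w_i=\frac{u_i}{1+\rho d_i}+\kappa_i\sum_{j\in\mathcal N_i}\zeta_{ij},
\qquad r_{ij}:=w_j-\zeta_{ij}-\zeta_{ji}. \tag{3}
$$

The other two lines become

$$
x^+=x+\gamma(w-x),\qquad \zeta^+=\zeta+\alpha r. \tag{4}
$$

By (3), $r=(Q-I)\zeta+Bu$, where

$$
(Q\zeta)_{ij}:=\kappa_j\sum_{k\in\mathcal N_j}\zeta_{jk}-\zeta_{ji},
\qquad (Bu)_{ij}:=\frac{u_j}{1+\rho d_j}.
$$

Substituting (4), we obtain

$$
r^+=\big((1-\alpha)I+\alpha Q\big)r+B(u^+-u). \tag{5}
$$

Let $\mathcal R$ be the subspace of all residuals, that is, the range of the linear map $(u,\zeta)\mapsto r$.

### B. Two Properties of the Residual

The first property is that the residual bounds the tracking error $e:=w-\mathbf 1\bar u$.

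**Lemma IV.1.** *For all $(u,\zeta)$, we have $\|e\|\le K\|r\|$, where $K:=(1+\rho)\sqrt{N\mathbf d}$.*

*Proof.* From (3), we get

$$
w_j-w_i=r_{ij}-r_{ji},\qquad
\sum_i(w_i-u_i)=\sum_i\Big(2\rho\sum_{j\in\mathcal N_i}\zeta_{ij}-\rho d_iw_i\Big)=-\rho\sum_{(i,j)\in\mathcal E}r_{ij}.
$$

Summing the first identity along simple paths gives $\|w_i-\bar w\|\le\sqrt{\mathbf d}\|r\|$. The second gives $\|\bar w-\bar u\|\le\rho\sqrt{\mathbf d}\|r\|$. ∎

The second property is that the linear part of (5) contracts residuals.

**Lemma IV.2.** *We have $\|Q\|\le1$. Moreover, there is $q<1$ such that $\|(1-\alpha)r+\alpha Qr\|\le q\|r\|$ for all $r\in\mathcal R$.*

*Proof.* For any vector $r$ indexed by $\mathcal E$, put $S_j:=\sum_k r_{jk}$. Expanding squares yields

$$
\|Qr\|^2=\|r\|^2-\sum_j\kappa_j(2-\kappa_jd_j)\|S_j\|^2 .
$$

Since $\kappa_jd_j<2$, we have $\|Qr\|\le\|r\|$, with equality only if all $S_j$ vanish.

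Now suppose that $r\in\mathcal R$ and $\|(1-\alpha)r+\alpha Qr\|\ge\|r\|$. Strict convexity of the Euclidean ball forces $Qr=r$. Hence all $S_j$ vanish, and $r_{ij}=(Qr)_{ij}=-r_{ji}$. Writing $r$ as in (3) and using this antisymmetry, we find

$$
\|r\|^2=\sum_{(i,j)\in\mathcal E}r_{ij}^\top(w_j-\zeta_{ij}-\zeta_{ji})=-\sum_jS_j^\top w_j=0 .
$$

Thus every nonzero residual is strictly shortened. Compactness of the unit sphere of $\mathcal R$ gives $q<1$. ∎

### C. Proof of Theorem III.1

Let $R:=\|r\|$ and $\gamma\le\min\{1,m/(\bar\delta L^2)\}$. Since $\bar u=\bar x-\delta g$, the update (4) is

$$
x^+=x-\gamma(x-\mathbf 1\bar x)-\gamma\delta\,\mathbf 1g+\gamma e. \tag{6}
$$

By (1), we have

$$
N\|\bar x-x^\star-\gamma\delta g_0\|^2\le(1-2\gamma\delta m+\gamma^2\delta^2L^2)X^2\le(1-\gamma\delta m/2)^2X^2.
$$

Take the mean of (6) and its deviation from the mean. Then (1) and Lemma IV.1 give

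$$
X^+\le(1-\gamma\delta m/2)X+\gamma\delta LY+\gamma KR, \tag{7a}
$$

$$
Y^+\le(1-\gamma)Y+\gamma KR. \tag{7b}
$$

Moreover, $\|u^+-u\|\le(1+\delta L)\|x^+-x\|$, and (6) gives $\|x^+-x\|\le\gamma\big(Y+\delta L(X+Y)+KR\big)$. Hence, by (5) and Lemma IV.2,

$$
R^+\le qR+\gamma C(\delta X+Y+R), \tag{7c}
$$

where $C$ depends only on $\mathcal G$, $\rho$, $L$, and $\bar\delta$.

Set $V:=X+(1+\delta L)Y+\sqrt\gamma R$. Adding the inequalities (7) with these weights yields

$$
V^+\le V-\gamma\delta\Big[\frac m2-C\sqrt\gamma\Big]X-\gamma\big[1-C\sqrt\gamma\big]Y
-\sqrt\gamma\big[1-q-(2+\bar\delta L)K\sqrt\gamma-C\gamma\big]R .
$$

The three brackets do not involve $\delta$, and they are positive for all $\gamma$ below some $\bar\gamma>0$. For such $\gamma$, we have $V^+\le\exp(-c_2)V$ with $c_2>0$. Since $\|x_i-x^\star\|\le X+Y\le V$, the theorem follows. ∎

**Remark IV.3.** The statement in [1] lists its constants before the parameters and the initial condition. Clearly $c_1$ must depend on the initial condition, and $c_2$ on $\gamma$. Nor can one $\bar\gamma$ serve all $\alpha$. Take two agents with $f_1(x)=-x^2/2$ and $f_2(x)=x^2$, and let $\rho=1/10$ and $\delta=1/5<2\mu/(NL^2)$. Then (4) is linear, and at $\alpha=0$ it has the eigenvalue $1+\gamma/11$. So, for each $\gamma>0$ and all small $\alpha>0$, some trajectory $(x^t,\zeta^t)$ is unbounded. Here $\zeta^t$ is a linear function of $(x^t,x^{t+1})$, so $x^t$ itself is unbounded.

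## V. Asynchronous and Lossy Networks

Let $\lambda_i(t)\in\{0,1\}$ indicate that agent $i$ is active. Let $\psi_{ij}(t)\in\{0,1\}$ indicate that it is active and receives the message of agent $j$. Collect these indicators in diagonal matrices $\Lambda(t)$ and $\Psi(t)$. Robust ADMM-Tracking Gradient [1, Alg. 2] multiplies the increments of $x_i$ and $z_{ij}$ in (2) by $\lambda_i(t)$ and $\psi_{ij}(t)$, respectively. Allowing also for additive errors $\nu=(\nu_x,\nu_\zeta)$, we obtain

$$
x^+=x+\gamma\Lambda(t)(w-x)+\nu_x,\qquad
\zeta^+=\zeta+\alpha\Psi(t)r+\nu_\zeta. \tag{8}
$$

Call a schedule *$T$-cyclic* if each of its indicators equals $1$ at least once in any $T$ consecutive iterations. The next hypothesis restates [1, Ass. V.2].

**Assumption V.1** [Network imperfections]. The schedules $\Lambda$ and $\Psi$ are $T$-cyclic. As $M\to\infty$, the averages $\frac1M\sum_{\tau=t}^{t+M-1}\Lambda(\tau)$ converge, uniformly in $t$, to a matrix $\bar\Lambda$.

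Recursion (5) now becomes

$$
r^+=\Phi(t)r+B(u^+-u)+(Q-I)\nu_\zeta,\qquad \Phi(t):=I+\alpha(Q-I)\Psi(t). \tag{9}
$$

Each $\Phi(t)$ maps $\mathcal R$ into itself. Write $\Phi(t,k):=\Phi(t+k-1)\cdots\Phi(t)$. The counterpart of Lemma IV.2 is the following condition, which does not involve the costs.

> **(S)** There is $M$ such that $\|\Phi(t,M)r\|\le\frac12\|r\|$ for all $t$ and all $r\in\mathcal R$.

**Theorem V.2.** *Let Assumption II.1 hold, and fix $T$, $\alpha\in(0,1)$, and $\rho>0$.*

*(i) Suppose that Assumptions II.2 and V.1 and condition (S) hold. For each $\delta\in(0,4\mu/(NL^2))$ there is $\bar\gamma>0$ such that, for each $\gamma\in(0,\bar\gamma)$, there are $c_1,c_2,c_3>0$ for which all trajectories of (8) satisfy*

$$
\|x^t-\mathbf 1x^\star\|\le c_1\exp(-c_2t)\big(\|x^0-\mathbf 1x^\star\|+\|r^0\|\big)+c_3\sup_\tau\|\nu^\tau\|.
$$

*(ii) There is $c_{\mathcal G}>0$, depending only on the graph, such that (S) holds for every $T$-cyclic $\Psi$ whenever $\rho\le c_{\mathcal G}(1-\alpha)/T^2$.*

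*(iii) Consider the test case $f_i(x)=\|x\|^2/2$, $\delta=1$, $\Lambda\equiv I$, $\nu\equiv0$. Suppose that, for each $T$-cyclic $\Psi$, some $\gamma>0$ makes $x^t$ converge to $\mathbf 1x^\star$ from all initial conditions. Then (S) holds for every $T$-cyclic $\Psi$.*

With $\nu\equiv0$, part (i) is the conclusion of [1, Th. V.3]. The test case is admissible for that theorem, since there $4\mu/(NL^2)=4$. Hence (i) and (iii) prove it for every $(\mathcal G,T,\alpha,\rho)$ for which it is true. Part (i) also gives the input-to-state estimate of [1, Th. VII.1] whenever (S) holds.

The theorem in [1] claims convergence for all $\alpha\in(0,1)$ and $\rho>0$. The next result refutes this claim.

**Proposition V.3.** *Consider the test case on the star with three leaves. There is $\rho_0$ such that, for every $\rho\ge\rho_0$ and $\alpha\in(0,1)$, some periodic schedule satisfying Assumption V.1 has the following property: for every $\gamma>0$, the sequence $x^t$ is unbounded for some initial condition.*

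**Remark V.4.** The faulty step is [1, Lemma VI.1], which in our coordinates asserts (S) for all parameters. Its proof lets the masked iteration act separately on each eigenvector of the full iteration, whereas coordinate masks mix these eigenvectors. Proposition V.3 concerns deterministic schedules and does not affect the results for random losses in [4], [10].

## VI. Robust ADMM-Tracking Gradient: Stability Analysis

We prove the three parts of Theorem V.2 in order and then give the counterexample. Note first that $Q-I$ maps $\mathcal R$ into itself, injectively by Lemma IV.2. It therefore maps $\mathcal R$ onto itself, so *every residual is attained with $u=0$*.

### A. Proof of Theorem V.2(i)

We repeat the argument of Section IV-C over windows of fixed length. Let $\tilde x:=x-\mathbf 1x^\star$ and $F(x):=x-\mathbf 1\bar x+\delta\mathbf 1g$, so that $w-x=e-F(x)$. The map $F$ vanishes at $\mathbf 1x^\star$ and is Lipschitz with constant $\ell:=1+\delta L$. By (1) and $\delta<4m/L^2$, there is $\sigma>0$ such that

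$$
\tilde x^\top F(x)\ge Y^2+\delta mX^2-\delta LXY\ge\sigma(X^2+Y^2)=\sigma\|\tilde x\|^2 .
$$

Since $I/T\preceq\bar\Lambda\preceq I$, the norm $|v|:=(v^\top\bar\Lambda^{-1}v)^{1/2}$ satisfies $\|v\|\le|v|\le\sqrt T\|v\|$. Put $\theta:=\sigma/(4T)$. For $0<\eta\le\sigma/\ell^2$, we get

$$
|\tilde x-\eta\bar\Lambda F(x)|^2\le|\tilde x|^2-\eta\sigma\|\tilde x\|^2\le(1-2\theta\eta)^2|\tilde x|^2 .
$$

Replace the $M$ in (S) by a multiple so large that all $M$-step averages of $\Lambda$ lie within $\theta/(\ell\sqrt T)$ of $\bar\Lambda$. Taking $\eta=M\gamma$, with $\gamma$ small, gives

$$
\Big|\tilde x-\gamma\sum_{\tau=t}^{t+M-1}\Lambda(\tau)F(x)\Big|\le(1-\theta M\gamma)|\tilde x|. \tag{10}
$$

Fix $t$, and put $\xi:=|\tilde x^t|+\|r^t\|$ and $E:=\sup_\tau\|\nu^\tau\|$. Below, $C$ denotes constants independent of $t$, of $\gamma\le1$, and of the trajectory. By (8), (9), and Lemma IV.1, each step satisfies

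$$
\|x^{\tau+1}-x^\tau\|\le C\gamma(\|\tilde x^\tau\|+\|r^\tau\|)+E,\qquad
\|r^{\tau+1}-\Phi(\tau)r^\tau\|\le C\|x^{\tau+1}-x^\tau\|+CE .
$$

Also $\|\Phi(\tau)\|\le3$. By induction, $\|\tilde x^{t+k}\|+\|r^{t+k}\|\le C(\xi+E)$ for $0\le k\le M$. Summing the one-step bounds then gives

$$
\|x^{t+k}-x^t\|+\|r^{t+k}-\Phi(t,k)r^t\|\le C(\gamma\xi+E),\qquad 0\le k\le M. \tag{11}
$$

Now sum (8) over the window, and replace each $F(x^\tau)$ by $F(x^t)$. From (10), (11), Lemma IV.1, and (S), we obtain

$$
\begin{aligned}
|\tilde x^{t+M}|&\le(1-\theta M\gamma)|\tilde x^t|+C\gamma\|r^t\|+C\gamma^2\xi+CE,\\
\|r^{t+M}\|&\le\tfrac12\|r^t\|+C\gamma\xi+CE .
\end{aligned}
$$

Thus $V:=|\tilde x|+\sqrt\gamma\|r\|$ satisfies

$$
V^{t+M}\le(1-\theta M\gamma+C\gamma^{3/2})|\tilde x^t|+\big(\tfrac12+C\sqrt\gamma\big)\sqrt\gamma\|r^t\|+CE .
$$

For small $\gamma$, the right-hand side is at most $(1-\theta M\gamma/2)V^t+CE$. Iterating, and using the bound $C(\xi+E)$ inside each window, proves the claim. ∎

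### B. Proof of Theorem V.2(ii)

Let $\rho\le1$. Any solution of $r^+=\Phi(t)r$ in $\mathcal R$ arises from (3) with $u=0$ and $\zeta^+=\zeta+p$, where $p:=\alpha\Psi(t)r$. Define

$$
a_{ij}:=w_i+r_{ij}=w_i+w_j-\zeta_{ij}-\zeta_{ji}=a_{ji},\qquad
W:=\sum_i\frac{\|w_i\|^2}{\kappa_i}+\sum_{\{i,j\}}\|a_{ij}\|^2,
$$

where the last sum runs over undirected edges. In this subsection, $C$ depends only on $\mathcal G$. Lemma IV.1 gives $\|w\|+\|a\|\le C\|r\|$. Since also $r_{ij}=a_{ij}-w_i$, for fixed $\rho$ the function $W$ lies between two positive multiples of $\|r\|^2$.

In one step, the increments are

$$
\Delta w_i=\kappa_i\sum_jp_{ij},\qquad \Delta a_{ij}=-p_{ij}-p_{ji}+\Delta w_i+\Delta w_j .
$$

Because $\kappa_i\le2\rho$, we have $\|\Delta w\|\le C\rho\alpha\|r\|$. Expanding the squares, we obtain

$$
\begin{aligned}
W^+-W&\le2\sum_{(i,j)\in\mathcal E}(w_i-a_{ij})^\top p_{ij}+\sum_{\{i,j\}}\|p_{ij}+p_{ji}\|^2+C\rho\alpha\|r\|^2\\
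&\le-2\alpha(1-\alpha)\|\Psi(t)r\|^2+C\rho\alpha\|r\|^2 .
\end{aligned}\tag{12}
$$

Let $D^2:=\sum_{\tau=t}^{t+T-1}\|\Psi(\tau)r^\tau\|^2$. Since $\|r^{\tau+1}-r^\tau\|\le2\|\Psi(\tau)r^\tau\|$, any two residuals in this window differ by at most $2\sqrt TD$. Each block $r_{ij}$ is selected at some time in the window, and at that time its norm is at most $D$. Hence $\|r^\tau\|^2\le9\mathbf dTD^2$ throughout the window.

Take $c_{\mathcal G}:=\min\{1,1/(9C\mathbf d)\}$, with $C$ as in (12). Summing (12) over the window yields

$$
W^{t+T}-W^t\le-\alpha\big(2(1-\alpha)-9C\mathbf dT^2\rho\big)D^2\le-\frac{\alpha(1-\alpha)}{9\mathbf dT}\|r^t\|^2 .
$$

So $W$ shrinks by a fixed factor every $T$ steps, uniformly in $t$. This gives (S). ∎

### C. Proof of Theorem V.2(iii)

In the test case, $x^\star=0$ and $u\equiv0$. Thus $r^t=\Phi(0,t)r^0$, where $r^0\in\mathcal R$ is arbitrary. We first observe that

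$$
\text{if } x^t \text{ is bounded, or tends to } 0, \text{ then the same holds for } r^t. \tag{13}
$$

Indeed, the property passes to $w=x+(x^+-x)/\gamma$. It then passes to $b_{ij}:=\zeta_{ij}+\zeta_{ji}$, because

$$
b_{ij}^+=(1-\alpha\psi_{ij}-\alpha\psi_{ji})b_{ij}+\alpha\psi_{ij}w_j+\alpha\psi_{ji}w_i .
$$

The coefficient of $b_{ij}$ has modulus at most $1$, and at most $\max\{1-\alpha,|1-2\alpha|\}<1$ at least once every $T$ steps. Since $r_{ij}=w_j-b_{ij}$, this proves (13).

Under the hypothesis of (iii), every $T$-cyclic schedule therefore has an initial segment whose product has norm at most $1/2$ on $\mathcal R$. These segments can be chosen with lengths bounded by a common $k$. Otherwise, since each $\Psi(t)$ takes finitely many values, König's lemma would give a $T$-cyclic schedule with no such segment.

Shifts of $T$-cyclic schedules are again $T$-cyclic. Thus $\Phi(t,M)$ splits into at least $M/k-1$ such products and fewer than $k$ further factors. Its norm on $\mathcal R$ is at most $3^k2^{1-M/k}$, which gives (S) for large $M$. ∎

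### D. Proof of Proposition V.3

It suffices to take $n=1$. Label the center $0$ and the leaves $1,2,3$. Since $u\equiv0$, we have $\zeta^+=\zeta+\alpha\Psi(t)(Q\zeta-\zeta)$ for every $\gamma$, where

$$
(Q\zeta)_{j0}=\kappa_0(\zeta_{01}+\zeta_{02}+\zeta_{03})-\zeta_{0j},\qquad
(Q\zeta)_{0j}=(\kappa_j-1)\zeta_{j0}.
$$

Repeat the four phases of the table below, holding each for $k$ iterations and dropping all other messages. All agents are always active and the schedule is $4k$-cyclic, so Assumption V.1 holds.

Within a phase, the targets $(Q\zeta)_{ij}$ of the updated variables do not change. A phase therefore acts as a single step with relaxation $\alpha_k:=1-(1-\alpha)^k$. The matrix describing one period depends continuously on $(\alpha_k,1/\rho)$. At the limit point $(1,0)$, we have $\kappa_0=2/3$ and $\kappa_j=2$ for the leaves, and one period acts as follows.

| Phase | Messages delivered | $(\zeta_{01},\zeta_{02},\zeta_{03})$ | $(\zeta_{10},\zeta_{20},\zeta_{30})$ |
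|---|---|---|---|
| start | | $(27,-18,-18)$ | $(27,-18,-18)$ |
| 1 | center to all leaves | $(27,-18,-18)$ | $(-33,12,12)$ |
| 2 | leaves 2, 3 to center | $(27,12,12)$ | $(-33,12,12)$ |
| 3 | center to leaves 2, 3 | $(27,12,12)$ | $(-33,22,22)$ |
| 4 | all leaves to center | $(-33,22,22)$ | $(-33,22,22)$ |

The last row is $-11/9$ times the first. By continuity, there are $\rho_0$ and $\alpha_0<1$ such that the period matrix has spectral radius greater than $1$ whenever $\rho\ge\rho_0$ and $\alpha_k\ge\alpha_0$. For any given $\alpha$, the latter inequality holds once $k$ is large.

Hence $\zeta^t$ grows exponentially from some initial condition. If $x^t$ were bounded, then $r^t$ would be bounded by (13), and $\zeta^t$ would grow at most linearly by (8). This is a contradiction. ∎

## VII. Conclusions

We derived the linear convergence of ADMM-Tracking Gradient from two facts about the ADMM residual: it bounds the tracking error, and it contracts. Over ideal networks, both hold for all parameters. Under deterministic packet losses, contraction can fail, and the method can then diverge for every $\gamma$. Whenever contraction persists, as it does for small penalties, the same argument gives linear convergence and robustness to additive errors.
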